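\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\HD}{\mathbf{HD}}
\newcommand{\hf}{H^{\frac12}(\partial\mathbb{D})}
\newcommand{\WT}{\mathcal{T}_{\mathrm{WP}}}

\title{Circle patterns filling Weil-Petersson domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam parametrized the infinite circle patterns of finite Dirichlet energy, with given combinatorics and intersection angles, by their boundary data. We parametrize them by the domains they fill. The conformal factor of the Riemann mapping gives a homeomorphism from these patterns onto the harmonic Dirichlet functions on the unit disk. In particular, a Jordan domain is filled by a pattern of finite energy if and only if its boundary is a Weil-Petersson quasicircle. In that case every pattern filling it has finite energy, and is determined by one interior point and one boundary point. This proves Lam's conjecture on boundary regularity together with its converse. The main tool is an argument principle for circle patterns with arbitrary intersection angles. We also show that Lam's projection to the Weil-Petersson Teichm\"uller space, conjectured to be a homeomorphism, is not surjective in general.
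\end{abstract}
\maketitle

\section{Introduction}

The regularity of a Jordan curve can be read from its Riemann mapping. Let $g$ map the unit disk $\DD$ conformally onto a bounded Jordan domain. The boundary is a \emph{Weil-Petersson quasicircle} if $\log|g'|$ lies in the space $\HD(\DD)$ of harmonic functions with finite Dirichlet energy. Up to M\"obius transformations, the normalized mappings of this kind form the Weil-Petersson Teichm\"uller space $\WT$ \cite{TT}. The same curves are those of finite Loewner energy \cite{Wang}, and they have many geometric descriptions \cite{Bishop}.

In the discrete setting, He and Schramm \cite{HS95} showed that a triangulation of hyperbolic type can be circle packed so as to fill any simply connected proper domain. One would like to know how many such packings there are, and how their radii reflect the regularity of the boundary. We answer both questions for the Weil-Petersson class of circle patterns introduced by Lam \cite{Lam}, under the hypotheses of that paper.

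\begin{definition}\label{def:setting}
Throughout, $(V,E,F)$ is a cell decomposition of an open disk into polygons with at least three sides. Its graph is one-ended and transient, and its vertex and face degrees are bounded. The intersection angles $\Theta:E^*\to(\epsilon_0,\pi-\epsilon_0)$ sum to $2\pi$ around each dual face, and to more than $2\pi+\epsilon_0$ along each dual cycle enclosing several dual faces. We write $\tilde P(\Theta)$ for the set of radii $R:F\to\RR_{>0}$ of circle patterns with these angles.
\end{definition}

The polygons inscribed in the circles glue to a flat surface. Its developing map $\dev$ is a local isometry to $\mathbb C$ and need not be injective. The pattern \emph{fills} a domain if $\dev$ is an isometry onto that domain. There is a uniformized pattern $R^\dagger$ filling $\DD$ \cite{HS93,GYZ}, which we choose with a vertex $o$ at the origin. The Weil-Petersson class is
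\[
P(\Theta,R^\dagger)=\Big\{u:F\to\RR \;\Big|\; e^uR^\dagger\in\tilde P(\Theta),\ \ \mathcal E(u):=\sum_{\phi\psi\in E^*}(u_\phi-u_\psi)^2<\infty\Big\}.
\]
The main theorem of \cite{Lam} says that this is a Hilbert manifold, homeomorphic to $\hf$ through the boundary values of $u$ on the reference circle. It leaves open the shape of the deformed pattern. Lam conjectured that the circles accumulate on a curve of Weil-Petersson regularity.

Let $S_u$ be the flat surface with radii $e^uR^\dagger$. Let $f_u:\DD\to S_u$ be the piecewise linear map that matches intersection points and circumcenters. For $u\in P(\Theta,R^\dagger)$ it is quasiconformal, so there is a unique conformal map $g_u:\DD\to S_u$ such that
\[
H_u:=g_u^{-1}\circ f_u
\]
fixes $0$ and $1$. We also write $f_u,g_u$ for the compositions with $\dev$.

\begin{theorem}\label{thm:main}
For every $u\in P(\Theta,R^\dagger)$ the function $\log|g_u'|$ has finite Dirichlet energy, and
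\[
P(\Theta,R^\dagger)\to\HD(\DD),\qquad u\mapsto\log|g_u'|
\]
is a homeomorphism. Conversely, if $e^uR^\dagger\in\tilde P(\Theta)$ and $S_u$ is isometric to $(\DD,e^{\lambda}|d\zeta|)$ with $\lambda\in\HD(\DD)$, then $u\in P(\Theta,R^\dagger)$.
\end{theorem}

The patterns are not assumed to be embedded, and no lower bound on the hyperbolic radii of $R^\dagger$ is needed. The circles accumulate exactly on the closed curve $g_u(\partial\DD)$, so the first assertion is the conjectured regularity. For embedded patterns we obtain a discrete Riemann mapping theorem.

\begin{theorem}\label{thm:jordan}
For a bounded Jordan domain $\Omega$ the following are equivalent.
\begin{enumerate}
\item $\partial\Omega$ is a Weil-Petersson quasicircle.
\item Some pattern in $P(\Theta,R^\dagger)$ fills $\Omega$.
\item Some pattern in $\tilde P(\Theta)$ fills $\Omega$, and all such patterns lie in $P(\Theta,R^\dagger)$.
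\end{enumerate}
If they hold, then for each $a\in\Omega$ and $b\in\partial\Omega$ exactly one pattern fills $\Omega$ with $f_u(0)=a$ and $f_u(1)=b$.
\end{theorem}

\begin{corollary}\label{cor:teich}
The patterns in $P(\Theta,R^\dagger)$ that fill Jordan domains, modulo M\"obius transformations, form a space homeomorphic to $\WT$. The homeomorphism sends a pattern to the class of $g_u$.
\end{corollary}

The hardest part is uniqueness. Given two patterns, we extend the displacement of their vertices to a map of the disk that nowhere reverses orientation (Theorem \ref{thm:tiles}). When both patterns fill the same domain, the displacement runs along chords of the boundary curve. The Weil-Petersson condition controls the turning of these chords, and this leaves room for only one zero.

Lam also considered the projection $\pi(u)=H_u|_{\partial\DD}\in\WT$, and conjectured that it is a homeomorphism. Since $\pi$ takes the same value on all M\"obius images of the uniformized pattern, one must at least pass to a quotient. In general that is not enough.

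\begin{theorem}\label{thm:pi}
There are data as in Definition \ref{def:setting}, with $\Theta\equiv\pi/2$, for which $\pi:P(\Theta,R^\dagger)\to\WT$ is not surjective.
\end{theorem}

We do not determine for which data $\pi$ is surjective, and we do not address uniqueness outside the Weil-Petersson class.

\subsection{Further related work}\leavevmode

\noindent\textbf{Patterns in prescribed domains.}
Du, Li and Yu \cite{DLY} recently extended the existence theorem of He and Schramm to Delaunay triangulations with prescribed angles. They apply the Leray-Schauder degree to an equation matching tangent directions along an analytic boundary. Our existence proof is of the same kind, but takes place in $\hf$ and so yields finite energy. They also show that the patterns filling a non-round domain are not unique up to its M\"obius symmetries. Theorem \ref{thm:jordan} identifies the whole family when the boundary is Weil-Petersson. Uniqueness in the round disk is proved in \cite{Buecking,GYZ}. For finite packings in general domains, see \cite{KW}.

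\noindent\textbf{Fixed points and tilings.}
Counting fixed points to prove rigidity goes back to He and Schramm \cite{HS93}. Mishchenko \cite{Mish} extended the method to thin configurations of overlapping disks. For infinitesimal deformations our construction reduces to a tiling of the T-graph type of Kenyon and Sheffield \cite{KS}. The use of fat sets follows Schramm \cite{Schramm}, and the zero count is modelled on the similarity principle with square-integrable coefficient \cite{BBC}.

\section{Background}

Constants $C,c>0$ may change from line to line.

\subsection{Classical Dirichlet-finite functions}

Let $\bD(\DD)=W^{1,2}(\DD)$. The trace $\tr:\bD(\DD)\to\hf$ has kernel $\bD_0(\DD)=W^{1,2}_0(\DD)$ and restricts to an isomorphism on $\HD(\DD)$. The pairing
\[
\langle\chi,\beta\rangle=\iint_\DD d\chi\wedge d\beta
\]
depends only on the traces.

A quasiconformal self-map $H$ of $\DD$ is \emph{normalized} if it fixes $0$ and $1$. Take the branch of $\arg(H(z)/z)$ that vanishes at $1$. Let $\vartheta_H$ be its product with a fixed smooth cutoff equal to $0$ near the origin and to $1$ near $\partial\DD$. Then $|\vartheta_H|<2\pi$ on $\partial\DD$. For $a\in\HD(\DD)$ put
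\[
\Lambda(a,H)=\tr(a\circ H+\vartheta_H).
\]

\begin{lemma}\label{lem:comp}
Let $H_n,H$ be normalized and $K$-quasiconformal.
\begin{enumerate}
\item The map $a\mapsto\tr(a\circ H)$ is an isomorphism $\HD(\DD)\to\hf$. Its norm and that of its inverse are bounded in terms of $K$.
\item Suppose the Beltrami coefficients of $H_n$ converge almost everywhere to that of $H$. Then $a_n\to a$ in $\HD(\DD)$ if and only if $\Lambda(a_n,H_n)\to\Lambda(a,H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Composition with $H^{\pm1}$ preserves $\bD_0(\DD)$ and changes energies by at most the factor $K$. The normalized $K$-quasiconformal maps form a compact family. This gives (1).

In (2), $H_n\to H$ uniformly \cite{AB}, hence weakly in $W^{1,2}$. If $\mu_n$ is the Beltrami coefficient of $H_n$, the functions $(1-|\mu_n|^2)^{1/2}\partial_zH_n$ converge weakly and have the same $L^2$-norm $\sqrt\pi$ as their limit. So $H_n\to H$ strongly in $W^{1,2}$. The chain rule gives $\vartheta_{H_n}\to\vartheta_H$, and $a\circ H_n\to a\circ H$ for harmonic polynomials $a$. By density and (1), for all $a$,
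\[
\Lambda(a_n,H_n)-\Lambda(a,H)=\tr\big((a_n-a)\circ H_n\big)+o(1).
\]
Now apply (1) again.
\end{proof}

\subsection{Circle patterns and rotation functions}

We write $z_i$ and $z_\phi$ for the developed vertices and circumcenters, and $P_\phi$ for the polygon of a face. An oriented edge $ij$ has left face $\phi$ and right face $\psi$. Let $\alpha_{\phi\psi}$ be half of its central angle at $z_\phi$. Then
\begin{equation}\label{eq:angles}
\alpha_{\phi\psi}+\alpha_{\psi\phi}=\pi-\Theta_{\phi\psi},\qquad
\sum_\psi\alpha_{\phi\psi}=\pi,\qquad
\frac{R_\psi}{R_\phi}=\frac{\sin\alpha_{\phi\psi}}{\sin\alpha_{\psi\phi}}.
\end{equation}
A pattern is \emph{$\eta$-regular} if all its half-angles are at least $\eta>0$. Regularity is equivalent to a bound on the ratios of adjacent radii.

The uniformized pattern is regular, and its primal and dual polygons have uniformly bounded shapes \cite[Propositions 3.4 and 6.3]{Lam}. Since their total area is finite, their diameters tend to $0$ at infinity. The pattern $e^uR^\dagger$ is regular exactly when $u$ has bounded differences along edges, and then $f_u$ is $K(\eta)$-quasiconformal. An automorphism of $\DD$ changes $\log R^\dagger$ by a function with differences $O(R^\dagger_\phi)$, hence of finite energy. So placing $o$ at the origin loses nothing.

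Two developed patterns $z,\tilde z$ with the same angles are related by
\begin{equation}\label{eq:rot}
\tilde z_i-\tilde z_\phi=e^{u_\phi+\ii v_i}(z_i-z_\phi),\qquad v_j-v_i=2(\tilde\alpha_{\phi\psi}-\alpha_{\phi\psi}),
\end{equation}
where $e^u=\tilde R/R$. We call $v:V\to\RR$ a \emph{rotation function}. By \eqref{eq:angles}, the differences $u_\psi-u_\phi$ and $v_j-v_i$ have the same sign. Let $P(\Theta,\alpha^\dagger)$ be the set of rotation functions of finite energy relative to the uniformized pattern. Each of them determines a developed pattern up to scaling and translation.

Triangulate the primal and dual polygons of the uniformized pattern by diagonals. A function $v$ on $V$, or $u$ on $F$, then has a piecewise linear extension $\hat v$, or $\hat u$, of comparable energy. The discrete spaces carry their Dirichlet norms.

\begin{theorem}[{Lam \cite[Theorem 1.6 and Corollary 1.8]{Lam}}]\label{thm:lam}
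Passing to the rotation function is a homeomorphism $\mathcal C:P(\Theta,R^\dagger)/\RR\to P(\Theta,\alpha^\dagger)/\RR$. The map $\mathcal B_V(v)=\tr\hat v$ is a homeomorphism $P(\Theta,\alpha^\dagger)\to\hf$.
\end{theorem}

In \cite{Lam}, boundary values are defined through Hutchcroft's isomorphism \cite{Hutch}. The two definitions agree. Both are bounded linear maps that vanish on finitely supported functions and coincide on restrictions of harmonic polynomials, and these functions span a dense subspace by \cite{Hutch}.

\section{A ring lemma for immersed patterns}

We need estimates that do not presuppose an embedding. For embedded triangulations, a statement close to the first one is \cite[Lemma 2.2]{DLY}.

\begin{lemma}\label{lem:disk}
In every pattern in $\tilde P(\Theta)$, the closed circumdisk of a face $\phi$ lifts isometrically to the surface. The lift contains $P_\phi$ and is covered by the polygons within dual distance $\pi/\epsilon_0+1$ of $\phi$.
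\end{lemma}
\begin{proof}
Let $x$ lie in the open disk, and follow in the surface the segment from an interior point of $P_\phi$ towards $x$. Suppose the segment leaves the current polygon. It does so through the interior of an edge, and $x$ lies in the cap beyond that edge. This cap is contained in the next open circumdisk.

Consider the harmonic measure at $x$, in the current disk, of the arc behind the edge being crossed. Replacing the disk by the next one increases it by $\Theta/\pi$. Moving on to the next edge does not decrease it, since the arc grows. So at most $\pi/\epsilon_0$ edges are crossed. Thus the open disk lifts into a compact union of polygons, and so does its closure.
\end{proof}

In particular, a point in the triangle $\phi\psi i$ lies in a polygon within bounded distance of $\phi$. The next proof uses limits of patterns, as in \cite{GYZ}.

\begin{proposition}\label{prop:ring}
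For every $M_0$ there is $\eta>0$ with the following property. Suppose the surface of a pattern in $\tilde P(\Theta)$ is isometric to $(\DD,|g'||d\zeta|)$, where $g$ is holomorphic, $g'\ne0$ and $(1-|\zeta|^2)|g''/g'|\le M_0$. Then the pattern is $\eta$-regular.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of such patterns, each with an edge at which the ratio of the two radii tends to $0$. We use $g$ as developing map. Scale so that the larger radius is $1$, and translate an endpoint of the edge to $0$. Since degrees are bounded, we can pass to a subsequence along which each finite combinatorial neighbourhood of the edge is eventually constant. We may assume that angles and directions converge, and that radii converge in $[0,\infty]$.

Call a face \emph{small} if its radius tends to $0$, and \emph{large} otherwise. A \emph{frontier edge} separates a large face from a small one. We orient it with the large face on the left. Its length tends to $0$. Its half-angle tends to $0$ in the large face and to $\pi-\Theta$ in the small face.

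The frontier edges contain no directed simple cycle. Such a cycle would enclose a finite set $F'$ of faces, and \eqref{eq:angles} gives
\[
\sum_{\phi\in F',\,\psi\notin F'}(\alpha_{\phi\psi}-\alpha^\dagger_{\phi\psi})=0.
\]
But the uniformized pattern is regular, so these terms are eventually all negative or all positive.

Follow frontier edges, always taking the leftmost continuation. We obtain an infinite simple path. The faces touching it on the left form an infinite sequence $\phi_0,\phi_1,\dots$ of large faces. Consecutive ones are adjacent, and each face occurs a bounded number of times. Every vertex of the path tends to $0$, so the circle of $\phi_k$ has a limiting inner normal $e^{\ii\nu_k}$ at $0$. We can choose $\nu_{k+1}-\nu_k=\pm\Theta_{\phi_k\phi_{k+1}}$, with a sign independent of $k$.

Fix a large $M$. Far enough along the sequence there is $r>0$ such that, for all $k\le 2M/\epsilon_0+1$, the disk of $\phi_k$ contains the sector
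\[
r<|z|<e^{2M}r,\qquad|\arg z-\nu_k|<\pi/2-\epsilon_0/4 .
\]
Consecutive sectors overlap. Their lifts therefore give a holomorphic map $\Phi$ from a square of side $2M$ to $\DD$ with $g\circ\Phi=\exp$. By Lemma \ref{lem:disk}, each point of the surface lies in a bounded number of lifted disks. So $\Phi$ is at most $N$-to-one, with $N$ independent of $M$.

On the other hand, $g$ is injective on all hyperbolic disks of some radius depending only on $M_0$, because $\arg g'$ varies by less than $\pi$ on them. Let $w_0$ be the center of the square. For large $M$, the Schwarz lemma places the points $\Phi(w_0+2\pi\ii k)$, $0\le k\le N$, in one such disk. They have the same image under $g$, so they coincide. This is a contradiction.
\end{proof}

\section{Regularity of the boundary}

Let $v\in P(\Theta,\alpha^\dagger)$. Choose $u$ with $\mathcal C[u]=[v]$ and develop the pattern according to \eqref{eq:rot}. The map $H=H_u$ and the function $\arg g_u'$ modulo $2\pi$ depend only on $v$.

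\begin{proposition}\label{prop:reg}
There is a unique branch $a_v$ of $\arg g_u'$ such that $a_v\circ H+\vartheta_H-\hat v$ tends to $0$ at $\partial\DD$. It belongs to $\HD(\DD)$, and
\begin{equation}\label{eq:bridge}
\mathcal B_V(v)=\Lambda(a_v,H).
\end{equation}
\end{proposition}
\begin{proof}
Write $f=f_u$, $g=g_u$ and $\Psi=\hat u+\ii\hat v$. On the triangle $\phi\psi i$, the map $f$ multiplies the two sides at $i$ by $e^{u_\phi+\ii v_i}$ and $e^{u_\psi+\ii v_i}$. The differences of $u$ and $v$ along edges tend to $0$ at infinity. Hence
\begin{equation}\label{eq:df}
e^{-\Psi}\partial_zf\to1,\qquad e^{-\Psi}\partial_{\bar z}f\to0\qquad\text{as }|z|\to1 .
\end{equation}

The differences $u_\psi-u_\phi$ sum to zero around a vertex and have the signs of $v_j-v_i$. So each vertex either has both a larger and a smaller neighbour for $v$, or has only equal neighbours. The same holds for $u$. Thus $\hat u$ and $\hat v$ satisfy the maximum and minimum principles. The Courant-Lebesgue lemma then bounds the oscillation of $\Psi$ on $B(z,\frac12(1-|z|))$ by $C\|\nabla\Psi\|_{L^2(B(z,1-|z|))}$, which tends to $0$. It follows that the oscillation of $\Psi$ on hyperbolic disks of any fixed radius tends to $0$ at the boundary.

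Let $|z_n|\to1$ and $w_n=H(z_n)$. Consider the similarities
\[
A_n(x)=z_n+\frac{z_n}{|z_n|}(1-|z_n|)x,\qquad B_n(x)=w_n+\frac{w_n}{|w_n|}(1-|w_n|)x .
\]
The preimages of $\DD$ under both converge to the half-plane $\operatorname{Re}x<1$. Extend $H$ by reflection. The maps $B_n^{-1}HA_n$ are uniformly quasiconformal and fix $0$ and $\infty$. They form a normal family, because each sends a circle at distance $1$ from $0$ to another such circle. By \eqref{eq:df} every limit is conformal. It fixes $0$ and preserves the half-plane, so it is the identity.

By \eqref{eq:df} and the oscillation bound,
\[
\frac{f(A_n(x))-f(z_n)}{A_n'e^{\Psi(z_n)}}\longrightarrow x
\]
locally uniformly on the half-plane. Since $f=g\circ H$, the same limit holds with $g(B_n(x))$ in place of $f(A_n(x))$. These functions are holomorphic, so we may differentiate at $0$ and obtain
\[
g'(w_n)B_n'\big/\big(A_n'e^{\Psi(z_n)}\big)\to1 .
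\]
Taking arguments shows that $\arg g'\circ H+\vartheta_H-\hat v$ tends to $0$ modulo $2\pi$. By continuity this selects the branch $a_v$.

Put $b=(\hat v-\vartheta_H)\circ H^{-1}\in\bD(\DD)$. The function $a_v-b$ tends to $0$ at the boundary, so
\[
t_\epsilon=\operatorname{sign}(a_v-b)\,(|a_v-b|-\epsilon)^+
\]
has compact support. Since $a_v$ is harmonic, $\iint\nabla a_v\cdot\nabla t_\epsilon=0$, and therefore $\|\nabla t_\epsilon\|_2\le\|\nabla b\|_2$. Letting $\epsilon\to0$ gives $a_v-b\in\bD_0(\DD)$. This proves both remaining claims.
\end{proof}

\section{An argument principle for circle patterns}

In this section we compare two arbitrary patterns in $\tilde P(\Theta)$. We start with the polygon that will be attached to a face.

Let $n\ge3$, and let $\theta_k$ and $\tilde\theta_k$ be strictly increasing sequences with $\theta_{k+n}=\theta_k+2\pi$ and $\tilde\theta_{k+n}=\tilde\theta_k+2\pi$. Put $x_k=e^{\ii\theta_k}$, $\tilde x_k=e^{\ii\tilde\theta_k}$ and $v_k=\tilde\theta_k-\theta_k$. We join $x_k$ to $x_{k+1}$ by the following \emph{side}.
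\begin{itemize}
\item If $\sin\frac{v_k}2\sin\frac{v_{k+1}}2\ge0$, the side is the chord $x_kx_{k+1}$.
\item Otherwise the chords $x_k\tilde x_{k+1}$ and $\tilde x_kx_{k+1}$ cross, and the side is the broken line from $x_k$ to $x_{k+1}$ through their crossing point.
\end{itemize}

\begin{lemma}\label{lem:polygon}
The sides bound a positively oriented simple polygon $\Pi$. If all gaps in both sequences are at least $2\eta$, then the interior angles of $\Pi$ are at least $c(\eta)$, and $\area(\Pi\cap B(x_k,r))\ge c(\eta)r^2$ for all $k$ and all $r\le2$.
\end{lemma}
\begin{proof}
We may assume that some side is broken. Any two $v_k$ differ by less than $2\pi$. After shifting $\tilde\theta$ by a multiple of $2\pi$, we have $|v_k|<2\pi$, and side $k$ is broken exactly when $v_kv_{k+1}<0$. Call it \emph{rising} if $v_k<0<v_{k+1}$ and \emph{falling} if $v_k>0>v_{k+1}$.

Let $[s,t]$ denote the circular segment over the arc from $e^{\ii s}$ to $e^{\ii t}$. The region between side $k$ and the arc from $x_k$ to $x_{k+1}$ is
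\[
K_k=\begin{cases}
[\theta_k,\theta_{k+1}]&\text{for a chord},\\
[\tilde\theta_k,\theta_{k+1}]\cap[\theta_k,\tilde\theta_{k+1}]\subset[\tilde\theta_k,\tilde\theta_{k+1}]&\text{for a rising side},\\
[\tilde\theta_k,\theta_{k+1}]\cup[\theta_k,\tilde\theta_{k+1}]\subset[\theta_k,\theta_{k+1}]&\text{for a falling side}.
\end{cases}
\]
We claim that two of these regions can meet only on the unit circle. The inclusions show this when both sides are rising, or when neither is. Suppose side $k$ is rising and side $l$ is not, with $k<l<k+n$. Each segment $[s,t]$ making up $K_l$ has $\theta_l\le s$ and $t\le\theta_{l+1}$. It also satisfies $s\ge\tilde\theta_l$ or $t\le\tilde\theta_{l+1}$. In the first case its arc does not overlap that of $[\theta_k,\tilde\theta_{k+1}]$. In the second it does not overlap that of $[\tilde\theta_k,\theta_{k+1}]$. The two arcs are not complementary, since $n\ge3$. This proves the claim and the first assertion.

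Now assume the bound on the gaps, and consider the corner $x_0$. For $1\le l\le n-2$, the region $K_l$ lies in a segment whose arc is at angular distance at least $2\eta$ from $x_0$. For a rising side, use $[\tilde\theta_l,\theta_{l+1}]$ if $v_0\ge0$, and $[\theta_l,\tilde\theta_{l+1}]$ if $v_0\le0$. So only $K_{-1}$ and $K_0$ matter near $x_0$. If neither side is rising, the triangle $x_{-1}x_0x_1$ avoids the interiors of both, and the area bound follows.

Otherwise, by symmetry, side $-1$ is rising. Then $v_0>0$ and side $0$ is not rising. We treat two ranges of $r$.
\begin{itemize}
\item We have $K_{-1}\subset[\theta_{-1},\tilde\theta_0]$ and $K_0\subset[\theta_0,\theta_1]$. So the triangle $x_{-1}x_0x_1$ avoids both, apart from a strip of width $v_0$ along $x_{-1}x_0$. This gives the area bound for $r\ge Cv_0$.
\item We have $K_{-1}\subset[\tilde\theta_{-1},\theta_0]$. Also $K_0\subset[\theta_0,\tilde\theta_1]$, apart from the segment $[\tilde\theta_0,\theta_1]$ when side $0$ is falling. That segment is at distance at least $cv_0$ from $x_0$. The three arcs of the triangle $\tilde x_{-1}x_0\tilde x_1$ are at least $2\eta$, and this triangle gives the area bound for $r\le cv_0$.
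\end{itemize}
The intermediate values of $r$ follow by monotonicity.

The area bound controls the angles at the $x_k$. At a break point the angle is $\pi\pm\frac12|v_{k+1}-v_k|$, and $\frac12|v_{k+1}-v_k|\le\pi-3\eta$.
\end{proof}

Shrink each face of $(V,E,F)$, and thicken each edge to a rectangle and each vertex to a polygon. This gives a decomposition $X$ of the open disk into face cells, edge cells and vertex cells. It has one \emph{corner} for each incident pair $(\phi,j)$. We give each vertex cell a center, and call the corners and centers \emph{marked points}.

\begin{theorem}\label{thm:tiles}
Let $S,\tilde S$ be the surfaces of two developed patterns in $\tilde P(\Theta)$. There are continuous maps $p:X\to S$ and $\tilde p:X\to\tilde S$ such that, with $D=\dev\circ\,\tilde p-\dev\circ\, p$, the following hold.
\begin{enumerate}
\item The maps $p,\tilde p$ send each cell into the closed circumdisks of the incident faces. They send the center of the cell of $j$ to the vertex $j$.
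\item On an edge cell, $D$ is piecewise smooth with non-negative Jacobian.
\item On a face or vertex cell, $D$ is either constant or an orientation-preserving homeomorphism onto a polygon, called a \emph{tile}.
\item Suppose both patterns are $\eta$-regular. Then every tile $T$ has interior angles at least $c(\eta)$, and
\[
\area(T\cap B(w,r))\ge c(\eta)r^2\qquad(r\le\diam T)
\]
whenever $w$ is the image of a marked point of its cell.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $v$ be as in \eqref{eq:rot}. Take an oriented edge $ij$, with unit normal $e^{\ii\nu}$ pointing to the right. For $0\le s\le\Theta_{\phi\psi}$ put
\[
\alpha_s=\alpha_{\phi\psi}+s,\qquad\theta_{s,i}=\nu-\alpha_s,\qquad\theta_{s,j}=\nu+\alpha_s .
\]
There is a circle with center $z_s$ and radius $R_s$ such that $z_k=z_s+R_se^{\ii\theta_{s,k}}$ for $k=i,j$. As $s$ increases, $z_s$ moves from $z_\phi$ to $z_\psi$ in the direction $e^{\ii\nu}$. The disk stays in the union of the two circumdisks, so it lifts to $S$ by Lemma \ref{lem:disk}. We may therefore define $p$ and $\tilde p$ by their developed positions.

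For the second pattern, $\tilde\theta_{s,k}=\theta_{s,k}+v_k$ and $\tilde\nu=\nu+\frac12(v_i+v_j)$. The ratio $\tilde R_s/R_s$ is monotone in $s$. Put $\rho_s=\min(R_s,\tilde R_s)$.

\emph{Edge cells.} Use positively oriented coordinates $(s,t)$, with $t\in[0,1]$ running from $i$ to $j$. If $R_s>\tilde R_s$, let $\xi_s(t)$ run along the side from $e^{\ii\theta_{s,i}}$ to $e^{\ii\theta_{s,j}}$ defined before Lemma \ref{lem:polygon}. It is linear on a chord, and linear on each half of $[0,1]$ for a broken line. If $R_s<\tilde R_s$, exchange the roles of $\theta$ and $\tilde\theta$. Set
\begin{equation}\label{eq:pp}
p=z_s+(R_s-\rho_s)\xi_s(t),\qquad\tilde p=\tilde z_s+(\tilde R_s-\rho_s)\xi_s(t).
\end{equation}
Both coefficients vanish where $R_s=\tilde R_s$, so these maps are continuous.

Exchanging the patterns replaces $D$ by $-D$. So it suffices to prove (2) where $R_s>\tilde R_s$. There
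\[
D(s,1)=\tilde z_j-z_j+(1-e^{-\ii v_j})(\tilde z_s-\tilde z_j).
\]
With $\omega=|\partial_s\tilde z_s|$, this and the same formula at $t=0$ give
\begin{equation}\label{eq:speed}
\partial_sD(s,1)=2\ii\omega\sin\tfrac{v_j}2\,e^{\ii(\nu+v_i/2)},\qquad
\partial_sD(s,0)=2\ii\omega\sin\tfrac{v_i}2\,e^{\ii(\nu+v_j/2)} .
\end{equation}
Both vectors have component $-2\omega\sin\frac{v_i}2\sin\frac{v_j}2$ along $e^{\ii\nu}$. If the side is a chord, then $\partial_tD=-2\ii(R_s-\tilde R_s)\sin\alpha_s\,e^{\ii\nu}$, and the Jacobian is
\[
4\omega(R_s-\tilde R_s)\sin\alpha_s\,\sin\tfrac{v_i}2\sin\tfrac{v_j}2\ \ge0 .
\]
If the side is broken, its first leg is parallel to $\ii e^{\ii(\nu+v_j/2)}$ and its second leg to $\ii e^{\ii(\nu+v_i/2)}$. By \eqref{eq:speed}, each leg slides along a fixed line as $s$ varies. So the Jacobian vanishes.

\emph{Face cells.} Suppose $R_\phi\neq\tilde R_\phi$. The sides used on the edges of $\phi$ bound a polygon $\Pi$ as in Lemma \ref{lem:polygon}. Extend their parametrization to an orientation-preserving homeomorphism $\xi$ from the cell onto $\Pi$, and use \eqref{eq:pp} with the circles of $\phi$. Then
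\[
D=\tilde z_\phi-z_\phi+(\tilde R_\phi-R_\phi)\xi ,
\]
and (3) and (4) follow from the lemma. If $R_\phi=\tilde R_\phi$, the maps are constant.

\emph{Vertex cells.} View the cell of $j$ as a cone over its boundary, with radial coordinate $\lambda\in[0,1]$. The boundary is parametrized by the circles of the edges at $j$, and $\theta_{s,j}$ increases by $2\pi$ along it. Set
\[
p=z_j-\lambda\rho_se^{\ii\theta_{s,j}},\qquad\tilde p=\tilde z_j-\lambda\rho_se^{\ii\tilde\theta_{s,j}} .
\]
For $\lambda=1$ this agrees with \eqref{eq:pp}. We have
\[
D=\tilde z_j-z_j-(e^{\ii v_j}-1)\,\lambda\rho_se^{\ii\theta_{s,j}} .
\]
The points $\lambda\rho_se^{\ii\theta_{s,j}}$ fill the intersection of two convex polygons. These are congruent copies of the dual polygons of $j$ in the two patterns, with $j$ placed at the origin. This gives (3). For regular patterns the intersection contains a disk about the origin of radius comparable to its diameter, which gives (4).
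\end{proof}

\section{Uniqueness in a Weil-Petersson disk}

In this section $g$ is holomorphic on $\DD$, with $g'\neq0$ and $\log|g'|\in\HD(\DD)$. By the Lebedev-Milin inequality, $g'$ lies in the Hardy space $H^2$. So $g$ is H\"older continuous on $\overline\DD$ and has bounded variation on $\partial\DD$. We first control the directions of short chords.

\begin{lemma}\label{lem:chord}
There are $d_0>0$, a function $N\in L^2(\DD)$ and a smooth function $\mathcal L$ on $\DD^2$ with the following properties.
\begin{enumerate}
\item $|\nabla_\zeta\mathcal L(\zeta,\xi)|\le N(\zeta)$ and $|\nabla_\xi\mathcal L(\zeta,\xi)|\le N(\xi)$.
\item $\mathcal L$ extends continuously to $\overline\DD^2\cap\{\zeta\neq\xi\}$.
\item $\Delta(\zeta,\xi):=(\xi-\zeta)e^{\mathcal L(\zeta,\xi)}$ equals $g(\xi)-g(\zeta)$ when $|\xi-\zeta|\le d_0$.
\end{enumerate}
In particular, $\Delta$ extends continuously to $\overline\DD^2$ and vanishes only on the diagonal.
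\end{lemma}
\begin{proof}
Let $q=g''/g'\in L^2(\DD)$ and $0<d=|\xi-\zeta|\le2d_0$. Put $m=(1-d)(\zeta+\xi)/2$, and join $\zeta$ to $\xi$ through $m$ along
\[
\zeta_t=(1-t)\zeta+tm,\qquad\xi_t=(1-t)\xi+tm\qquad(0\le t\le1).
\]
The disks of radius $td$ about $\zeta_t$ and $\xi_t$ lie in $\DD$. By the mean value inequality, $|q|\le\epsilon/(td)$ at these points, where $\epsilon\to0$ as $d_0\to0$. Hence $\log g'$ differs there from $\log g'(m)$ by at most $2\epsilon\log(1/t)$. Integrating along the path,
\[
G(\zeta,\xi):=\frac{g(\xi)-g(\zeta)}{\xi-\zeta}=g'(m)\big(1+O(\epsilon)\big).
\]
For small $d_0$ this defines a branch of $\log G$. It is holomorphic where $d<2d_0$, and continuous up to the boundary off the diagonal.

Let $N_0=(\mathcal M|q|^{3/2})^{2/3}$, where $\mathcal M$ is the Hardy-Littlewood maximal operator and $q$ is extended by zero. Since $\mathcal M$ is bounded on $L^{4/3}$, we have $N_0\in L^2$. The mean value inequality gives
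\[
|q(\zeta_t)|\le CN_0(\zeta),\qquad|q(\xi_t)|\le Ct^{-4/3}N_0(\zeta).
\]
Now $\partial_\zeta G=(\xi-\zeta)^{-2}\int_\zeta^\xi(\xi-w)g''(w)\,dw$, and $|\xi-\xi_t|\le2td$. Therefore
\[
|\partial_\zeta\log G|\le CN_0(\zeta)\int_0^1\big(t^{-2\epsilon}+t^{-1/3-2\epsilon}\big)\,dt\le CN_0(\zeta).
\]
The bound in $\xi$ is symmetric. Let $\mathcal L$ be $\log G$ times a smooth function of $d$ that equals $1$ for $d\le d_0$ and $0$ for $d\ge\frac32d_0$. Since $\log G$ is bounded for $d_0\le d\le2d_0$, we can take $N=C(N_0+1)$.
\end{proof}

Suppose the surface of a pattern is identified with $(\DD,|g'||d\zeta|)$ by an orientation-preserving isometry. The pattern is regular by Proposition \ref{prop:ring}. So its piecewise linear map from the uniformized pattern becomes a quasiconformal self-map $H$ of $\DD$.

\begin{proposition}\label{prop:unique}
Suppose the surfaces of two patterns in $\tilde P(\Theta)$ are identified in this way with $(\DD,|g'||d\zeta|)$, and that the maps $H,\tilde H$ are both normalized. Then the patterns coincide.
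\end{proposition}
\begin{proof}
Assume that they differ. Apply Theorem \ref{thm:tiles} with $g$ as developing map for both, so that $p,\tilde p:X\to\DD$. Identify $X$ with $\DD$ so that each cell stays within bounded combinatorial distance of its counterpart in the uniformized pattern. By Lemma \ref{lem:disk}, the maps $p,\tilde p$ extend continuously to $\partial\DD$, where they equal the boundary values $h,\tilde h$ of $H,\tilde H$.

Write $\Delta$ for $\Delta(p,\tilde p)$. It vanishes exactly where $p=\tilde p$, and there is $r_0>0$ such that $\Delta=D$ wherever $|\Delta|\le2r_0$. The closed curve $\gamma=\Delta(h,\tilde h)$ has bounded variation, because $h$, $\tilde h$, $g\circ h$ and $g\circ\tilde h$ do. By Theorem \ref{thm:tiles}, for almost every $w$ with $|w|<2r_0$, all preimages of $w$ under $\Delta$ have local degree $+1$. Their number is therefore the winding number of $\gamma$ about $w$.

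For small $\delta>0$ put
\[
m_\delta=\frac{dx\,dy}{|w|^2+\delta^2},\qquad
\ell(w)=\frac12\log\Big(1+\frac{\min(|w|,r_0)^2}{\delta^2}\Big),\qquad L=\max\ell .
\]
Below, $O(1)$ denotes quantities that stay bounded as $\delta\to0$. Thus $L=\log(1/\delta)+O(1)$. For $Y\subset X$, let $A(Y)$ be the $m_\delta$-measure of $\Delta(Y)\cap B(0,2r_0)$, counted with multiplicity. The form $d(\ell\,d\arg w)$ equals $m_\delta$ on $|w|<r_0$ and vanishes outside. The winding number of $\gamma$ is integrable, so $A(X)$ is finite and
\begin{equation}\label{eq:stokes}
A(X)=\int_\gamma\ell\,d\arg w+O(1).
\end{equation}

\emph{Step 1: area controls energy.}
Let $\chi$ be the piecewise linear function on the uniformized pattern whose value at a vertex is $\ell(\Delta)$, evaluated at the center of its cell. It is continuous on $\overline\DD$, with boundary values $\ell\circ\gamma$. Let $e_\phi=\|\nabla\chi\|_{L^2(P_\phi)}$, where $P_\phi$ is the uniformized polygon. Let $Y_\phi$ be the union of the cell of $\phi$ and the cells of its vertices. Outside a finite set $F_0$ of faces, $\Delta$ oscillates by less than $r_0$ on $Y_\phi$. We claim that
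\begin{equation}\label{eq:local}
\min(e_\phi,e_\phi^2)\le C\,A(Y_\phi)\qquad(\phi\notin F_0).
\end{equation}

If $e_\phi>0$, then $|\Delta|<2r_0$ on $Y_\phi$, so $\Delta=D$ there. Let $T$ be a tile of $Y_\phi$, and let $k_T$ be the oscillation of $\ell$ over the images of its marked points. Let $w_0$ be such an image of least modulus, and put $x=\diam T/\sqrt{|w_0|^2+\delta^2}$. Then $k_T\le\log(1+x)$. Part (4) of Theorem \ref{thm:tiles} gives
\[
m_\delta(T)\ge c\int_0^{\diam T}\frac{2r\,dr}{|w_0|^2+\delta^2+r^2}=c\log(1+x^2).
\]
So $\min(k_T,k_T^2)\le Cm_\delta(T)$. The face cell shares a corner with each vertex cell of $Y_\phi$, hence $e_\phi\le C\sum_Tk_T$. This proves \eqref{eq:local}. Since $e_\phi\le CL$, it follows that $\chi\in\bD(\DD)$.

\emph{Step 2: an upper bound for the area.}
Let $B=\operatorname{Im}\mathcal L(H,\tilde H)$. By Lemma \ref{lem:chord},
\[
|\nabla B|\le C\big(N(H)|\nabla H|+N(\tilde H)|\nabla\tilde H|\big),
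\]
so $B\in\bD(\DD)$ by quasiconformality. On the part of $\partial\DD$ where $h\ne\tilde h$,
\[
d\arg\gamma=\tfrac12(d\arg h+d\arg\tilde h)+dB .
\]
The first term is a positive measure of mass at most $2\pi$. For $\epsilon>0$, the function $\chi_\epsilon=(\chi-\epsilon)^+$ is supported on $\partial\DD$ in finitely many closed arcs on which $B$ is continuous and of bounded variation. Mollifying $\chi_\epsilon$ shows that $\int_{\partial\DD}\chi_\epsilon\,dB=\langle\chi_\epsilon,B\rangle$. Letting $\epsilon\to0$ in the resulting bound and using \eqref{eq:stokes}, we get
\[
A(X)\le2\pi L+\langle\chi,B\rangle+O(1).
\]

Fix a finite set $F_1\supset F_0$ and put $X_1=\bigcup_{\phi\notin F_1}Y_\phi$. Let $\kappa_n$ be the piecewise linear function with value $\min\{1,(d(o,j)/n-1)^+\}$ at the vertex $j$, where $d$ is the graph distance. Then $\beta=\kappa_nB$ has the same trace as $B$, and for large $n$ it vanishes on the polygons of $F_1$.

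By the Poincar\'e and Cauchy-Schwarz inequalities along a chain of polygons, the mean of $B^2$ over a polygon within distance $3n$ of $o$ is at most $Cn$. The oscillation of $\kappa_n$ on a polygon is at most $C/n$. So $b_\phi=\|\nabla\beta\|_{L^2(P_\phi)}$ is at most $\|\nabla B\|_{L^2(P_\phi)}+Cn^{-1/2}$, and it vanishes for faces near $o$. Hence $\sigma=\sup_\phi b_\phi$ tends to $0$ as $n\to\infty$.

Separate the faces with $e_\phi>1$ from the others. The sets $Y_\phi$ have bounded overlap, so \eqref{eq:local} gives
\[
|\langle\chi,B\rangle|=|\langle\chi,\beta\rangle|\le\sum_{\phi\notin F_1}e_\phi b_\phi\le C\sigma A(X_1)+C\|\nabla\beta\|_2\sqrt{A(X_1)} .
\]
Fix $n$, independently of $\delta$, so that $C\sigma\le\frac12$. We conclude that
\begin{equation}\label{eq:upper}
A(X)\le2\pi L+\tfrac34A(X_1)+O(1).
\end{equation}
In particular, $A(X)\le8\pi L+O(1)$.

\emph{Step 3: the interior zero.}
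Call a face or vertex cell \emph{active} if $D$ is not constant on it. Suppose an active cell contains a zero of $\Delta$. Its tile then contains a sector at $0$ of angle at least $c$, so the cell contributes at least $cL-O(1)$ to $A(X)$. By Step 2 there are only finitely many such cells.

Since $H(0)=\tilde H(0)$, the center of the cell of $o$ is a zero of $\Delta$. Let $Z$ be its component in the zero set of $\Delta$ in $X$. An inactive face or vertex cell that meets $Z$ lies in $Z$, because $g$ is locally injective. All incident vertex or face cells then meet $Z$. As the patterns differ, some active cell meets $Z$. So $\gamma$ winds about a set of positive measure, and $\gamma\not\equiv0$.

Suppose $Z$ is not compact. Edge cells touch one another only at corners, so $Z$ meets infinitely many face or vertex cells. Only finitely many of these are active, and the decomposition has one end. Hence $Z$ contains all but finitely many face and vertex cells. This gives $\gamma\equiv0$, a contradiction.

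Thus $Z$ is a compact component of a locally compact set. It therefore has a relatively compact open neighbourhood $U\subset X$ with no zero of $\Delta$ on $\partial U$. The degree of $\Delta|_U$ is constant near $0$. It is positive, because an active cell meets $Z$. So $A(U)\ge2\pi L-O(1)$. Choose $F_1$ such that $X_1$ is disjoint from $U$. Then $A(X)\ge A(U)+A(X_1)$, and \eqref{eq:upper} yields
\[
A(X_1)=O(1).
\]

\emph{Step 4: the boundary zero.}
By \eqref{eq:local}, the energy of $\chi$ on a fixed annulus along $\partial\DD$ is now $O(1)$. So its trace has bounded $H^{\frac12}$ seminorm. The mean of such a function over an arc of length $t$ differs from its mean over the circle by at most $C\sqrt{\log(8/t)}$.

Since $\gamma\not\equiv0$, we have $\chi\ge L-O(1)$ on a fixed arc. On the other hand, $\gamma(1)=0$, and $\gamma$ is H\"older continuous near $1$ because $g$, $h$ and $\tilde h$ are. So $\chi\le1$ on an arc of length $\delta^C$. Comparing the two means gives $L\le C\sqrt L+O(1)$, which fails for small $\delta$.
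\end{proof}

\section{Homeomorphism to $\HD(\DD)$}

For any $u:F\to\RR$ with bounded differences, we can stretch the sides of each triangle $\phi\psi i$ at $i$ by $e^{u_\phi}$ and $e^{u_\psi}$. This defines a Beltrami coefficient on $\DD$, even when $e^uR^\dagger$ is not a pattern. Let $H_u$ be the normalized solution of the Beltrami equation. For patterns this agrees with the earlier definition.

If the differences of $u_n$ are uniformly bounded, then the maps $H_{u_n}$ are uniformly quasiconformal. Along a subsequence the differences converge on each edge, and Lemma \ref{lem:comp}(2) applies.

\begin{proposition}\label{prop:homeo}
The map $v\mapsto a_v$ is a homeomorphism $P(\Theta,\alpha^\dagger)\to\HD(\DD)$.
\end{proposition}
\begin{proof}
\emph{Continuity.} If $v_n\to v$, the corresponding classes $[u_n]$ converge by Theorem \ref{thm:lam}. Then $a_{v_n}\to a_v$ by \eqref{eq:bridge} and Lemma \ref{lem:comp}.

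\emph{Injectivity.} If $a_v=a_{\tilde v}$, the two Riemann mappings agree after scaling and translation. By Proposition \ref{prop:unique} we have $H=\tilde H$. So \eqref{eq:bridge} gives $\mathcal B_V(v)=\mathcal B_V(\tilde v)$, and $v=\tilde v$.

\emph{Surjectivity.} Fix $a\in\HD(\DD)$. Let $\mathcal X$ be the Hilbert space of finite-energy functions on $F$ modulo constants. Define $T:\mathcal X\times[0,1]\to\mathcal X$ by
\[
T(u,t)=\mathcal C^{-1}\big[\mathcal B_V^{-1}\big(t\,\Lambda(a,H_u)\big)\big].
\]
This map is continuous, and $T(u,0)=0$. For each $M$, it sends the pairs $(u,t)$ with $\sup_{\phi\psi}|u_\phi-u_\psi|\le M$ into a compact set. In particular, $T$ is compact.

Suppose $u=T(u,t)$. Then $u$ is a pattern, and it has a rotation function $v$ with $\mathcal B_V(v)=t\Lambda(a,H_u)$. By \eqref{eq:bridge},
\begin{equation}\label{eq:fixed}
\tr\big((a_v-ta)\circ H_u\big)=(t-1)\tr\vartheta_{H_u}.
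\end{equation}
So the harmonic Dirichlet function $a_v-ta$ has trace bounded by $2\pi$, and hence $|a_v-ta|\le2\pi$ in $\DD$. Therefore
\[
(1-|\zeta|^2)|g_u''/g_u'|=(1-|\zeta|^2)|\nabla a_v|\le C(1+\|\nabla a\|_2).
\]
By Proposition \ref{prop:ring}, the fixed points have uniformly bounded differences. So they lie in a compact subset of $\mathcal X$. The Leray-Schauder theorem \cite[Theorem 11.6]{GT} says that a compact homotopy starting at the zero map, with a bounded set of fixed points, has a fixed point at $t=1$. For that point, \eqref{eq:fixed} gives $a_v=a$.

\emph{Continuity of the inverse.} Suppose $a_{v_n}\to a$. By Proposition \ref{prop:ring} the patterns are uniformly regular. So every subsequence has a further subsequence along which $\mathcal B_V(v_n)=\Lambda(a_{v_n},H_{u_n})$ converges. Along it $v_n$ converges to some $v$, by Theorem \ref{thm:lam}, and $a_v=a$ by continuity. This limit is unique, so the whole sequence converges.
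\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\log|g_u'|$ is conjugate to $a_v$, so it has finite energy by Proposition \ref{prop:reg}. We have $a_{v+c}=a_v+c$ for constants $c$. Combining $\mathcal C$, Proposition \ref{prop:homeo} and harmonic conjugation shows that $u\mapsto\log|g_u'|$ is a homeomorphism modulo constants.

This map commutes with adding constants. Also, $\log|g_u'(0)|$ is continuous in $u$, because $g_u=f_u\circ H_u^{-1}$ varies continuously in the locally uniform topology once the developing map is normalized. So the map itself is a homeomorphism.

For the converse, let $S_u$ be isometric to $(\DD,e^\lambda|d\zeta|)$ with $\lambda\in\HD(\DD)$. The pattern is regular by Proposition \ref{prop:ring}. After a change of coordinate by a symmetry of $\DD$, which preserves the hypothesis, its map $H$ is normalized. By the first part there is a pattern in $P(\Theta,R^\dagger)$ with conformal factor $\lambda$. By Proposition \ref{prop:unique} it is the given one.
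\end{proof}

Since $f_u=g_u\circ H_u$ is continuous on $\overline\DD$, the circles accumulate exactly on $g_u(\partial\DD)$, as stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
If $u\in P(\Theta,R^\dagger)$ fills $\Omega$, then $g_u$ is a Riemann mapping of $\Omega$. So (2) implies (1). Assume (1), and let $g$ be the Riemann mapping with $g(0)=a$ and $g(1)=b$. Theorem \ref{thm:main} provides $u$ with $|g_u'|=|g'|$, and a suitable developing map makes $g_u=g$. This pattern fills $\Omega$ with the required normalization, and it is unique by Proposition \ref{prop:unique}. The last part of Theorem \ref{thm:main} gives (3). Clearly (3) implies (2).
\end{proof}

\section{Relation to the universal Teichm\"uller space}

\begin{proof}[Proof of Corollary \ref{cor:teich}]
Consider the conformal maps $g$ from $\DD$ onto bounded Jordan domains with $g''/g'\in L^2(\DD)$, with the topology of that norm. Modulo postcomposition by M\"obius transformations they form $\WT$ \cite[Chapter 2 and Appendix A]{TT}. By Theorem \ref{thm:main}, the map $u\mapsto g_u''/g_u'$ identifies the patterns in question, modulo scaling, with these pre-Schwarzian derivatives. It remains to compare the two equivalence relations.

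Let $u$ fill $\Omega$, and let $M$ be a M\"obius transformation with pole outside $\overline\Omega$. By Lemma \ref{lem:disk}, the circumdisks are compact and locally finite in $\Omega$. So $M$ sends them to the disks of a pattern with the same angles, whose developing map is a proper local homeomorphism to $M(\Omega)$. The new pattern therefore fills $M(\Omega)$, and its normalized Riemann mapping is $M\circ g_u$. By Theorem \ref{thm:jordan} it is the only pattern with this Riemann mapping. So the two relations agree.
\end{proof}

The projection $\pi$ behaves differently. When the circles are very small in the hyperbolic metric, $H_u$ is too close to being conformal.

\begin{proof}[Proof of Theorem \ref{thm:pi}]
Decompose $\DD$ into the maximal dyadic squares $Q\subset\DD$ with $\diam Q\le\frac1{10}\operatorname{dist}(Q,\partial\DD)^2$. Join the center of each square to all the vertices on its boundary. The resulting triangulation has angles bounded below, and its triangles near $z$ have diameter comparable to $(1-|z|)^2$. Its graph is transient, because piecewise linear extension preserves energy up to a constant and $\DD$ satisfies Friedrichs' inequality.

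Let $(V,E,F)$ be the medial decomposition, and let $\Theta\equiv\pi/2$. The dual graph is the incidence graph of vertices and triangles. It is bipartite, and each of its $4$-cycles bounds a single dual face. So Definition \ref{def:setting} is satisfied.

The triangles $\phi\psi i$ of the uniformized pattern correspond to the triangles of the barycentric subdivision. The piecewise linear map between the two is a quasiconformal self-map of $\DD$. Such a map and its inverse are H\"older continuous in the Euclidean metric, and uniformly locally H\"older in the hyperbolic metric. Hence there is $\tau>0$ such that each triangle $\phi\psi i$ has hyperbolic area at most $C(1-|w|)^\tau$, for every point $w$ in it.

For $u\in P(\Theta,R^\dagger)$, the Beltrami coefficient of $H_u$ satisfies $|\mu|\le C|u_\phi-u_\psi|$ on that triangle. Thus
\[
\iint_\DD\frac{|\mu(w)|^2}{(1-|w|)^{2+\tau}}\,dx\,dy\le C\,\mathcal E(u)<\infty .
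\]
By the Cauchy-Schwarz inequality, $\iint_\DD|\mu(w)||w-1|^{-2}\,dx\,dy<\infty$. The same holds near $1$ for the extension of $H_u$ by reflection. By the Teichm\"uller-Wittich-Belinskii theorem \cite[Chapter V]{LV}, this integrability implies that $H_u$ has a finite nonzero derivative at $1$.

Now let $h$ be a circle homeomorphism whose derivative at $e^{\ii\theta}$ has modulus proportional to $\log(4/|\theta|)$ for $|\theta|\le\pi$. Then $\log|h'|\in\hf$, so $h$ is in the Weil-Petersson class by Shen's characterization \cite{Shen}. Its derivative at $1$ is infinite, and remains so after postcomposition by a M\"obius transformation. Hence $h$ is not in the image of $\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.

\bibitem{BBC} L.~Baratchart, A.~Borichev and S.~Chaabi, \emph{Pseudo-holomorphic functions at the critical exponent}, J. Eur. Math. Soc. 18 (2016).

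\bibitem{Bishop} C.~J.~Bishop, \emph{Weil-Petersson curves, $\beta$-numbers, and minimal surfaces}, Ann. of Math. 202 (2025).

\bibitem{Buecking} U.~B\"ucking, \emph{On rigidity and convergence of circle patterns}, Discrete Comput. Geom. 61 (2019).

\bibitem{DLY} R.~Du, C.~Li and H.~Yu, \emph{Infinite Delaunay triangulations on prescribed planar domains}, arXiv:2612.40666.

\bibitem{GYZ} H.~Ge, H.~Yu and P.~Zhou, \emph{Infinite ideal polyhedra in hyperbolic 3-space: existence and rigidity}, arXiv:2506.19528.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HS93} Z.-X.~He and O.~Schramm, \emph{Fixed points, Koebe uniformization and circle packings}, Ann. of Math. 137 (1993), 369--406.

\bibitem{HS95} Z.-X.~He and O.~Schramm, \emph{Hyperbolic and parabolic packings}, Discrete Comput. Geom. 14 (1995), 123--149.

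\bibitem{Hutch} T.~Hutchcroft, \emph{Harmonic Dirichlet functions on planar graphs}, Discrete Comput. Geom. 61 (2019).

\bibitem{KS} R.~Kenyon and S.~Sheffield, \emph{Dimers, tilings and trees}, J. Combin. Theory Ser. B 92 (2004), 295--317.

\bibitem{KW} D.~Krieg and E.~Wegert, \emph{Rigidity of circle packings with crosscuts}, arXiv:1411.3228.

\bibitem{Lam} W.~Y.~Lam, \emph{Infinite circle patterns in the Weil-Petersson class}, arXiv:2603.09639.

\bibitem{LV} O.~Lehto and K.~I.~Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem{Mish} A.~M.~Mishchenko, \emph{Rigidity of thin disk configurations, via fixed-point index}, arXiv:1302.2380.

\bibitem{Schramm} O.~Schramm, \emph{Transboundary extremal length}, J. Anal. Math. 66 (1995), 307--329.

\bibitem{Shen} Y.~Shen, \emph{Weil-Petersson Teichm\"uller space}, Amer. J. Math. 140 (2018), 1041--1074.

\bibitem{TT} L.~A.~Takhtajan and L.-P.~Teo, \emph{Weil-Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. 183 (2006), no.~861.

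\bibitem{Wang} Y.~Wang, \emph{Equivalent descriptions of the Loewner energy}, Invent. Math. 218 (2019), 573--621.

\end{thebibliography}

\end{document}
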